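# Liouville's invariant ν₅ for all polynomial projections of the Lorenz and Rössler systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial system
$$\dot x=P(x,y,z),\qquad \dot y=Q(x,y,z),\qquad \dot z=R(x,y,z)$$
can often be rewritten, through two polynomials $u,v$ in $x,y,z$, as an equivalent equation
$$v''+a_1v'^3+3a_2v'^2+3a_3v'+a_4=0,\qquad a_i=a_i(u,v).$$
Bordag and Dryuma proposed to locate integrable cases by the vanishing of Liouville's invariant $\nu_5$ of this equation. The outcome depends on $u,v$, and only particular choices have been examined. We settle the question for all polynomial choices, of any degree. For the Lorenz system, $\nu_5$ can be made to vanish exactly when the divergence is zero or there is an invariant algebraic surface. The invariant therefore detects all six families of Segur and Kuś, and no other case of nonzero divergence. For the Rössler system it can be made to vanish exactly when $a=b=0$ or $a=c=0$.

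## 1 Introduction

The point invariants of the equation
$$v''+a_1v'^3+3a_2v'^2+3a_3v'+a_4=0,\qquad v'=dv/du, \tag{1}$$
go back to R. Liouville [1]. Tresse [2] extended them to general equations of second order, and Cartan [3] interpreted them through projective connections. Put
$$\Pi_{11}=2(a_3^2-a_2a_4)+a_{3u}-a_{4v},\qquad \Pi_{22}=2(a_2^2-a_1a_3)+a_{1u}-a_{2v},$$
$$\Pi_{12}=a_2a_3-a_1a_4+a_{2u}-a_{3v}.$$
The projective curvatures and the invariant of weight five are
$$L_1=\Pi_{12,u}-\Pi_{11,v}-a_2\Pi_{11}-a_4\Pi_{22}+2a_3\Pi_{12},$$
$$L_2=\Pi_{22,u}-\Pi_{12,v}-a_1\Pi_{11}-a_3\Pi_{22}+2a_2\Pi_{12},$$
$$\nu_5=L_2(L_1L_{2u}-L_2L_{1u})+L_1(L_2L_{1v}-L_1L_{2v})-a_1L_1^3+3a_2L_1^2L_2-3a_3L_1L_2^2+a_4L_2^3 .$$
Point transformations multiply $L=L_1du+L_2dv$ and $\nu_5$ by powers of the Jacobian. A foliation of the $(u,v)$-plane is *geodesic* if its leaves are integral curves of (1). When $L\ne0$, the identity $\nu_5=0$ says that the foliation $L=0$ is geodesic. In that case Liouville's invariant $w_1$ of weight one is defined [1, 4, 6].

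For a polynomial system we write
$$D=P\partial_x+Q\partial_y+R\partial_z,\qquad \Omega=dx\wedge dy\wedge dz,\qquad K=\mathbb C(x,y,z).$$
A *polynomial projection* is a pair $u,v\in\mathbb C[x,y,z]$ which turns the system into an equivalent equation (1). Precisely, with $F=\mathbb C(u,v)$ and $p=Dv/Du$, we require $K=F(p)$ and
$$D=(Du)D_0,\qquad D_0=\partial_u+p\,\partial_v-(a_1p^3+3a_2p^2+3a_3p+a_4)\partial_p,\qquad a_i\in F. \tag{2}$$
In an *algebraic projection* the functions $u,v$ and $a_i(u,v)$ are only algebraic, and $u,v,p$ need only be independent.

We study the Lorenz system
$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz,\qquad \sigma\neq0, \tag{3}$$
and the Rössler system
$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+xz-cz, \tag{4}$$
with real parameters.

Dryuma [5] first applied Liouville's invariants to (3). Bordag and Dryuma [6] computed them for three projections of each system, and Labrunie and Conte [7] for the three coordinate projections of (3). For the Lorenz system these works give $\nu_5=0$ when $\sigma+b+1=0$, when $b=2\sigma$, when $(b,r)=(1,0)$, and at the isolated point $(\sigma,b,r)=(-1/5,-16/5,-7/5)$. Labrunie and Conte pointed out that known integrable cases were missed. They called the appearance of the first condition the "divergence enigma".

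**Theorem 1.** *The Lorenz system has a polynomial projection with $\nu_5=0$ if and only if one of the following holds:*

- (i) $\sigma+b+1=0$;
- (ii) $b=2\sigma$;
- (iii) $b=1$ *and* $r(\sigma-1)=0$;
- (iv) $b=6\sigma-2$ *and* $(\sigma-1)(3\sigma-1)(r-2\sigma+1)=0$.

*Equivalently, its divergence is zero or it has an invariant algebraic surface.*

**Theorem 2.** *The Rössler system has a polynomial projection with $\nu_5=0$ if and only if $a=b=0$ or $a=c=0$.*

**Theorem 3.** *For parameters outside these lists, neither system has even an algebraic projection with $L\ne0$ and $\nu_5=w_1=0$.*

The rest of this section contains the tools common to both systems.

### Geodesic foliations

Let $G$ be a geodesic foliation and $X$ any local first integral of it. With $X$ as independent variable we have $a_1=0$. A suitable dependent variable $Y$ also removes $a_2$. In these *normal coordinates* equation (1) reads
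$$Y''=B(X,Y)\,Y'+C(X,Y),$$
and $L_2=-B_{YY}/3$. Hence
$$L \text{ vanishes on } G\iff B_{YY}=0 . \tag{5}$$
In this case $\nu_5=0$, and if $L\neq 0$ Liouville's formula reduces to $w_1=-B_Y/3$. Put $q=dY/dX$ and $\Theta_G=B_Y\,dY\wedge dX$.

**Lemma 1.** *Let $G$ be a rational geodesic foliation of a polynomial projection. There is a rational 1-form $\eta$ with $\eta(D)=\operatorname{div}D$ and $d\eta=\Theta_G$. For algebraic projections and foliations the same holds with $\eta$ algebraic.*

*Proof.* The form
$$\omega_0=(dY-q\,dX)\wedge\big(dq-(Bq+C)dX\big)$$
annihilates $D$ and satisfies $d\omega_0=B\,dX\wedge\omega_0$. On the projective line of slopes it has no zero, and its only pole is a triple one at the slope of $G$.

Let $G$ be given by $\lambda_1du+\lambda_2dv=0$. The rational form
$$\omega_1=(\lambda_1+\lambda_2p)^{-3}\,i_{D_0}(du\wedge dv\wedge dp)$$
has the same kernel, zeros and poles. So $\omega_1=j\omega_0$ with $j=j(u,v)$, and
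$$d\omega_1=\gamma\wedge\omega_1,\qquad \gamma=d\log j+B\,dX=\gamma_1du+\gamma_2dv .$$
This equation determines $\gamma_1+\gamma_2p$, so $\gamma$ is rational. Write $i_D\Omega=\mu\omega_1$ and take $\eta=d\log\mu+\gamma$. The algebraic case is identical. ∎

**Lemma 2.** *If $\Theta_G=0$, in either setting of Lemma 1, there is a closed rational form $\eta$ with $\eta(D)=\operatorname{div}D$ whose polar surfaces in $\mathbb C^3$ are all invariant.*

*Proof.* Averaging over conjugates makes $\eta$ rational. Near a generic point of a non-invariant surface, choose coordinates in which $D=\partial_t$ and the surface is $t=0$. The Lie derivative $\mathcal L_D\eta=d(\operatorname{div}D)$ is holomorphic. So the coefficients of $\eta$ have holomorphic $t$-derivatives, and they cannot have a pole on $t=0$. ∎

In classical terms, $\exp(-\int\eta)$ is then a Jacobi last multiplier.

### The fibres of a polynomial projection

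As is usual for (3) [8, 9, 11], give $x,y,z$ the weights $1,2,2$, and put $\Lambda=\operatorname{diag}(1,2,2)$. In both systems $D$ raises weights by at most one. The top part $T$, and the characteristic polynomial of its Jacobian matrix $T'$ at a zero of $T$, are as follows.

| System | $T(\xi)$ | Characteristic polynomial |
|---|---|---|
| Lorenz | $(\sigma\xi_2,\,-\xi_1\xi_3,\,\xi_1\xi_2)$ | $\lambda(\lambda^2+\xi_1^2+\sigma\xi_3)$ |
| Rössler | $(-\xi_2-\xi_3,\,0,\,\xi_1\xi_3)$ | $\lambda(\lambda^2-\xi_1\lambda+\xi_3)$ |

In both cases
$$T(\xi)=0\ \text{ and }\ T'(\xi)\text{ nilpotent}\quad\Longrightarrow\quad\xi=0. \tag{6}$$

For (3), the nonzero solutions of $T(\xi_*)+\Lambda\xi_*=0$ are $\xi_*=(\pm2i,\mp2i/\sigma,-2/\sigma)$. The matrix $\Lambda+T'(\xi_*)$ has eigenvalues $-1,2,4$. We use the known outcome of the Painlevé test [8, 9]: system (3) has Laurent solutions with this leading behaviour and with arbitrary coefficients at both indices 2 and 4 only if
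$$(\sigma,b,r)=(1/2,\,1,\,0),\quad(1,\,2,\,1/9),\quad\text{or}\quad(1/3,\,0,\,r). \tag{7}$$

Call a pair of polynomials $u,v$ *simple* if $K=F(s)$ for some $s$ with
$$D=\partial_0+s\,\partial_1+(f_0+f_1s+f_2s^2)\partial_s,\qquad \Omega=J\,du\wedge dv\wedge ds. \tag{8}$$
Here $f_i,J\in F$, and $\partial_0,\partial_1$ are independent derivations of $F$. A simple pair is a projection: with a first integral of $\partial_1$ as independent variable, the slope is affine in $s$ and the equation is at most quadratic in the slope. The orbits of $\partial_1$ form a geodesic foliation $G_\infty$. We write $\Theta_\infty$ for $\Theta_{G_\infty}$.

**Lemma 3.** *Every polynomial projection of (4), or of (3) outside the cases (7), is simple. The functions $x,y,z$ are polynomials in $s$ over $F$, of degrees at most $1,2,2$. Every rational geodesic foliation other than $G_\infty$ comes from an invariant algebraic surface in $\mathbb C^3$.*

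*Proof.* Consider the places $\mathfrak p$ of $K=F(p)$ over $F$. Each is a surface $\pi=0$ in the bundle of slopes, with coordinates $u,v,\pi$ near a generic point. Write $D=\pi^{n}D'$ with $D'$ holomorphic and nonvanishing. The field $D_0$ has no zeros, and its only pole is a simple one at $p=\infty$. So (2) gives
$$\sum_{\mathfrak p}n_{\mathfrak p}\deg\mathfrak p=-1. \tag{9}$$
Call $\mathfrak p$ *invariant* if $D'$ is tangent to $\pi=0$. Rational geodesic foliations are the invariant places of degree one.

Call $\mathfrak p$ *finite* if $x,y,z$ are regular there. Since $u,v$ are polynomials, $F[x,y,z]$ is a one-dimensional localization of $\mathbb C[x,y,z]$. The local ring of a finite place is therefore that of an irreducible surface in $\mathbb C^3$. At such a place $\Omega$ is regular and nonzero. Also $n=0$, because $P,Q,R$ are coprime.

Now let $\mathfrak p$ be infinite, and put
$$m=\max\left(-\operatorname{ord}x,\ -\tfrac12\operatorname{ord}y,\ -\tfrac12\operatorname{ord}z\right)>0 .$$
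Let $l=-n$ if $\mathfrak p$ is invariant and $l=1-n$ otherwise. In both cases $\pi^lD$ is holomorphic and tangent to $\pi=0$.

*Step 1: $m\le l$.* This is a weighted form of the fact that non-nilpotent singularities of foliations are log canonical [14]. We argue directly.

Suppose $m>l$. Put $\varepsilon=\pi^m$, adjoining $\sqrt\pi$ if necessary, and
$$\xi=(\varepsilon x,\varepsilon^2y,\varepsilon^2z),\qquad \vartheta=(\varepsilon\,dx,\varepsilon^2dy,\varepsilon^2dz)^{\mathsf T}.$$
The vector $\xi$ is regular and nonzero on $\pi=0$. Writing $o(1)$ for terms that vanish there, we have
$$\varepsilon D\xi=T(\xi)+o(1),\qquad(\varepsilon\mathcal L_D)^k\vartheta=\big(T'(\xi)^k+o(1)\big)\vartheta .$$
The operator $\varepsilon D$ raises the order of a function by at least $m-l$. So does $\varepsilon\mathcal L_D$ for 1-forms written in the basis $du,dv,d\pi/\pi$. The components of $\vartheta$ form a basis of the meromorphic 1-forms. Hence on $\pi=0$ we have $T(\xi)=0$, and $T'(\xi)^k=0$ for large $k$. This contradicts (6).

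*Step 2: $\mathfrak p$ is invariant.* Suppose not. Then the integral curves crossing $\pi=0$ fill an open set, and on each of them $t-t_0$ is $\pi^l$ times a unit. Taking $t_0=0$, we obtain solutions that are Puiseux series in $t$.

If $m<l$, the derivative of a coordinate attaining $m$ is more singular than the right side of its equation. So $m=l$. The vector $(tx,t^2y,t^2z)$ then tends to some $\xi_*\ne0$ with $T(\xi_*)+\Lambda\xi_*=0$.

For (4) this forces $x\sim-2/t$. But $x=\dot y-ay$ cannot have order exactly $-1$ when $y$ is a Puiseux series.

For (3), the first non-integer exponent in $(tx,t^2y,t^2z)$ would be an eigenvalue of $\Lambda+T'(\xi_*)$. So the series are Laurent series. They fill an open set, so the coefficients at both indices 2 and 4 are free. This gives (7), which was excluded.

*Step 3.* Every infinite place thus has $n=-l\le-1$. By (9) there is exactly one, it has degree one, and $m\le l=1$ there. Choose $s$ with $K=F(s)$ and with its pole at this place. Then $x,y,z\in F[s]$ have the stated degrees.

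The field $D$ has no pole at finite $s$, and $D/s$ is regular and tangent to $s=\infty$. This gives the form of $D$ in (8). The derivations $\partial_0,\partial_1$ are independent because $p\notin F$. Finally, $J$ has no zeros or poles at finite $s$, so $J\in F$. All other places are finite, which proves the last assertion. ∎

### The flow at infinity

For a simple pair, let
$$\delta=s\,\partial_1+f_2s^2\partial_s$$
be the leading part of $D$ as $s\to\infty$, and let $\tau$ be the time of $\delta$. Degrees now refer to $s$, and $\bar f$ denotes the leading term of $f\in F[s]$. If $\deg f=d$, then $\delta\bar f$ is the term of degree $d+1$ in $Df$. An *orbit* always means a generic local orbit of $\delta$.

**Lemma 4.** *Let $\rho(u,v)$ be a local analytic function such that $h=\operatorname{div}D-D\rho/\rho$ does not depend on $s$. Let $X$ be a local first integral of $\partial_1$, and put $g=DX$.*

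*(a) $\Theta_\infty=d(h\,dX/g)$. In particular $\nu_5=0$ if $h\,dX/g$ is closed.*

*(b) Suppose that $L$ vanishes on $G_\infty$ and $\Theta_\infty\ne0$. Then on each orbit*
$$\frac{d}{d\tau}\frac hg=\kappa g,\qquad\kappa=\mathrm{const}\ne0 . \tag{10}$$
*If moreover $\rho\in F$, there is $U\in Fs^{-2}$ such that on each orbit*
$$\frac{d}{d\tau}U^2=\kappa'h,\qquad\kappa'=\mathrm{const}\ne0 . \tag{11}$$

*Proof.* In normal coordinates for $G_\infty$ we have
$$D=g\big(\partial_X+q\partial_Y+(Bq+C)\partial_q\big),\qquad s=\varphi q+\psi,\qquad \frac\Omega\rho=\frac jg\,dX\wedge dY\wedge dq,$$
where $g,\varphi,\psi,j$ depend only on $X,Y$. The divergence of $D$ with respect to $\Omega/\rho$ is
$$h=g\,(B+j_X/j+q\,j_Y/j).$$
Hence $j=j(X)$ and $B_Y=(h/g)_Y$. With (5) this proves (a).

In (b), we have $(h/g)_Y=\alpha(X)\ne0$ by (5). With $\bar q=s/\varphi$,
$$\delta X=0,\qquad\delta Y=g\bar q,\qquad\delta\bar q=0 .$$
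This gives (10) with $\kappa=\alpha\bar q$.

If $\rho\in F$, the function
$$N=(\Omega/\rho)(\partial_s,D,[\partial_s,D])=jg/\varphi^2$$
belongs to $F$. Put $U=h/(Ns^2)=h/(j\bar q^{\,2}g)$. On an orbit $U$ is a constant multiple of $h/g$, so (10) implies (11). ∎

Part (a) explains the divergence enigma. For a system that is linear in $z$, the projection $(x,y)$ is simple with $s=z$, and zero divergence gives $h=0$.

To use (11) we must know what kind of function of $\tau$ the element $U$ can be. Painlevé's small parameter method answers this without any knowledge of $u$ and $v$.

**Lemma 5.** *In the situation of Lemma 3, let $\xi^{(0)}$ be the vector of the terms of degrees $1,2,2$ in $x,y,z$. On an orbit it satisfies $d\xi^{(0)}/d\tau=T(\xi^{(0)})$. Every element of $Fs^k$ is, on an orbit, a rational function of the components of finitely many vectors $\xi^{(0)},\xi^{(1)},\dots$, where*
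$$\frac{d\xi^{(j)}}{d\tau}=T'(\xi^{(0)})\,\xi^{(j)}+\big(\text{polynomial in }\xi^{(0)},\dots,\xi^{(j-1)}\big),\qquad j\ge1. \tag{12}$$

*Proof.* After the substitution $s\mapsto s/\varepsilon$, the field $\varepsilon D=\delta+O(\varepsilon)$ is holomorphic in $\varepsilon$. Take its solution through a fixed generic point. By the degree bounds,
$$\xi=(\varepsilon x,\varepsilon^2y,\varepsilon^2z)=\sum_{j\ge0}\varepsilon^j\xi^{(j)}(\tau)$$
is holomorphic at $\varepsilon=0$. It satisfies $d\xi/d\tau=T(\xi)+\varepsilon\cdot(\text{polynomial in }\xi,\varepsilon)$, which gives (12).

Let $f\in\mathbb C[x,y,z]$ have degree $d$ in $s$. On the orbit, $\bar f$ is the coefficient of $\varepsilon^{-d}$ in $f(\xi_1/\varepsilon,\xi_2/\varepsilon^2,\xi_3/\varepsilon^2)$, so it is a polynomial in the $\xi^{(j)}$. Every element of $Fs^k$ is a quotient of two such leading terms. ∎

## 2 The Lorenz system

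Llibre and Zhang [11] and Swinnerton-Dyer [12] proved that (3) has an invariant algebraic surface exactly in the six families found by Segur [8] and Kuś [10]. These are the cases (ii)–(iv) of Theorem 1.

The divergence is constant. Throughout this section we take $\rho=1$ and $h=-(\sigma+b+1)$ in Lemma 4.

**Construction of the projections.** In case (i) take $(u,v,s)=(x,y,z)$. The pair is simple and $h=0$, so $\nu_5=0$.

In the other cases we take for $u$ the known polynomial $I$ with $DI=-kI$, where $k\ne0$ is constant. Once $v$ is chosen so that the pair is simple, we may use $X=I$ in Lemma 4(a). The form $h\,dX/g=-h\,dI/(kI)$ is then closed, and $\nu_5=0$.

In case (ii) we have $I=x^2-2\sigma z$ and $k=2\sigma$. In case (iv) we have $k=4\sigma$ and
$$I=x^4-4\sigma x^2z-4\sigma^2y^2+8\sigma(2\sigma-1)xy-4(2\sigma-1)rx^2+8\sigma(3\sigma-1)(r-2\sigma+1)z .$$
In both cases take $v=x$ and $s=y$. The derivative $I_z$ is a nonzero polynomial in $x$ alone. Hence $J\in F$, and $z$ is a polynomial of degree at most two in $s$. So is $Ds=rx-s-xz$, while $Dv=\sigma(s-v)$ has degree one. Thus (8) holds.

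In case (iii) we have $I=y^2+z^2-rx^2$ and $k=2$. Take $v=y+iz$ and $s=x$. Then
$$y-iz=\frac{I+rs^2}{v},\qquad Dv=-v+(r+iv)s,\qquad\frac{\partial(I,v)}{\partial(y,z)}=2iv,$$
and $Ds=\sigma(y-s)$ has degree at most two. Again (8) holds.

This proves the sufficiency in Theorem 1. The isolated point found in [6, 7] is the member $\sigma=-1/5$ of the family $b=6\sigma-2$, $r=2\sigma-1$.

**No other parameters occur.** Assume that none of (i)–(iv) holds. Then $h\neq0$, there is no invariant algebraic surface, and the cases (7) are excluded.

First, $\Theta_G=0$ is impossible for every algebraic projection and every algebraic geodesic foliation $G$. The form $\eta$ of Lemma 2 would be polynomial, and evaluating $\eta(D)=h$ at the equilibrium $x=y=z=0$ would give $h=0$. This proves Theorem 3 for the Lorenz system.

Now suppose that a polynomial projection has $\nu_5=0$. By Lemma 3 it is simple, and $G_\infty$ is its only rational geodesic foliation. So $L$ vanishes on $G_\infty$; this includes the case $L=0$. Since $\Theta_\infty\ne0$, formula (11) gives on an orbit
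$$U^2=k(\tau-\tau_0),\qquad k\ne0 . \tag{13}$$

We show that this contradicts Lemma 5. For solutions of $\xi'=T(\xi)$ the quantity $A=\xi_1^2-2\sigma\xi_3$ is constant, and
$$\xi_1''=-\tfrac12\xi_1(\xi_1^2-A),\qquad\xi_2=\xi_1'/\sigma .$$
So $\xi^{(0)}$ consists of elliptic functions or their degenerations. It is meromorphic in the whole $\tau$-plane, and at a pole $\tau_1$ it behaves like $(\tau-\tau_1)^{-\Lambda}\xi_*$.

Continue all the $\xi^{(j)}$ to a punctured neighbourhood of $\tau_0$, along a path that avoids the poles. Let $\mathcal M$ be the field of meromorphic germs at $\tau_0$. The ring $\mathcal R=\mathcal M[\log(\tau-\tau_0)]$ is closed under integration.

If $\xi^{(0)}$ is regular at $\tau_0$, so are all the $\xi^{(j)}$. If it has a pole there, the substitution $\xi^{(j)}=(\tau-\tau_0)^{-\Lambda}\zeta$ makes the homogeneous part of (12) Fuchsian, with the integer exponents $-1,2,4$. A fundamental matrix and its inverse then have entries in $\mathcal R$. By variation of constants and induction, all the $\xi^{(j)}$ have components in $\mathcal R$.

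Thus $U=U_1/U_2$ with nonzero $U_i\in\mathcal R$, and $U_1^2=k(\tau-\tau_0)U_2^2$ by (13). Comparing the highest powers of the logarithm shows that $\tau-\tau_0$ is a square in $\mathcal M$, which is false. Theorem 1 is proved. ∎

**Corollary.** *Let $\sigma,b,r>0$. If some polynomial projection has $\nu_5=0$, then all $\omega$-limit sets of (3) lie on one algebraic surface. For $(\sigma,b,r)=(10,8/3,28)$ no polynomial projection has $\nu_5=0$.*

Indeed, case (i) cannot occur for positive parameters. In cases (ii)–(iv) we have $I(t)=I(0)e^{-kt}$ with $k>0$.

## 3 The Rössler system

Here $\operatorname{div}D=x+a-c$. The two cases of Theorem 2 were found in [6], and they follow at once from Lemma 4(a) with $\rho=1$. For $a=c=0$ take $(u,v,s)=(y,x,z)$, which gives $h\,dX/g=dy$. For $a=b=0$ take $(u,v,s)=(z,x,y)$, which gives $h\,dX/g=dz/z$.

From now on assume that neither $a=b=0$ nor $a=c=0$. By the classification of Llibre and Zhang [13], there is then no invariant algebraic surface if $b\ne0$, and $z=0$ is the only one if $b=0$.

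The linear field $D_*=-y\partial_x+(x+ay)\partial_y$ does not raise degrees in $x,y$. Therefore
$$D_*f/f\ \text{ is never a polynomial of degree one, for } 0\ne f\in\mathbb C(x,y). \tag{14}$$

Suppose that a polynomial projection has $\nu_5=0$. By Lemma 3, $L$ vanishes on a geodesic foliation $G$ which is either $G_\infty$ or, for $b=0$, the foliation given by the plane $z=0$. We exclude in turn $\Theta_G=0$, the plane, and $G_\infty$.

**The case $\Theta_G=0$.** Take $\eta$ from Lemma 2.

If $b\ne0$, then $\eta$ is polynomial, so $x+a-c$ lies in the ideal $(P,Q,R)$. Substituting $x=-ay$ and $z=-y$, we find that $ay^2+cy+b$ divides $a-c-ay$. This forces $a=c=0$.

If $b=0$, then $a\neq0$ and $\eta=k\,dz/z+d\phi$, with $k$ constant and $\phi\in\mathbb C[x,y,z,z^{-1}]$. Hence
$$D\phi=a+(1-k)(x-c).$$
A lowest term $\phi_n(x,y)z^n$ with $n<0$ would satisfy $D_*\phi_n=-n(x-c)\phi_n$, contrary to (14). So $\phi$ is a polynomial. Evaluating at the equilibrium $(c,-c/a,c/a)$ gives $a=0$, a contradiction.

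This argument applies to algebraic projections as well, and it completes the proof of Theorem 3.

**The plane $z=0$.** Let $b=0$ and $\Theta_G=\alpha(X)\,dY\wedge dX\ne0$. In normal coordinates the plane is $q=\infty$. On it $DX$ has a simple zero, and the function $\mu$ defined by $i_D\Omega=\mu\omega_0$ has a triple zero.

Put $\zeta=i_D\Theta_G$. Since $\Omega=(\mu/DX)\,dX\wedge dY\wedge dq$, we find
$$\frac{\zeta\wedge d\zeta}{\Omega}=-\frac{\alpha^2(DX)^3}{\mu},\qquad\frac{\Theta_G\wedge dz}{z\,\Omega}=\frac{\alpha\,DX}{\mu q}\big(1+O(1/q)\big).$$
Both functions are rational by Lemma 1. The first divided by the cube of the second is
$$W=-\alpha^{-1}\mu^2q^3\big(1+O(1/q)\big).$$
Thus $W=z^3W_0(x,y)+O(z^4)$ with $W_0\ne0$ rational.

On the plane, $D\alpha/\alpha$ and $Dq/q$ vanish, and $D\mu/\mu=\operatorname{div}D-B\,DX$ equals $\operatorname{div}D$. So $DW/W=2\operatorname{div}D$ there. This means $D_*W_0/W_0=-x+2a+c$, contrary to (14).

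**The foliation $G_\infty$.** Now $\Theta_\infty\neq0$ and Lemma 4(b) applies. We use three remarks.

(A) Let $s,e_1,e_2$ be polynomial coordinates of $\mathbb C^3$, with $e_1,e_2$ not both in $F$. Then the leading coefficients of $e_1,e_2\in F[s]$ are algebraically dependent. Otherwise $ds\wedge de_1\wedge de_2$ would have positive degree in $s$, whereas $J\in F$.

(B) Let $e,f\in F$ with $f$ algebraic over $\mathbb C(e)$. If $\partial_1e\ne0$ and $\partial_1f=0$, then $f$ is constant.

(C) Suppose that $\xi^{(0)}$ is constant on an orbit and the eigenvalues of $T'(\xi^{(0)})$ lie in $\mathbb Z\lambda$. Then $U\in\mathbb C(\tau,E)$ with $E=e^{\lambda\tau}$, by Lemma 5. By (11), some primitive of $h$ is a square in this field. That primitive cannot be a polynomial of degree one in $\tau$. For $\lambda\neq0$ it cannot have a simple pole at $E=0$ or $E=\infty$.

Any element of degree one may serve as $s$. So either $x\in F$, or we may take $s=x$.

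*Case 1: $x\in F$.* Take $\rho=1$ and $h=x+a-c$. Put $e=x-a-c$ and $w=y+z$. Then
$$De=-w,\qquad Dw=x+b+aw+ez,$$
and in particular $\deg w\le1$.

*1a. $\deg z=2$.* Here $\xi^{(0)}=(0,-\bar z,\bar z)$ is constant. The eigenvalues are $0,\pm\lambda$ with $\lambda^2=-\bar z$, and $\delta^2e=\lambda^2e$. So $h=2a+k_1E+k_2E^{-1}$ with $(k_1,k_2)\ne0$, contrary to (C).

*1b. $\deg z\le1$ and $w\in F$.* Here $\xi^{(0)}=0$ and $\delta x=0$. So $h$ is a nonzero constant on an orbit, contrary to (C).

*1c. $\deg z\le1$ and $\deg w=1$.* Take $s=w$ and write $z=kw+z_0$ with $k,z_0\in F$. Since $Dw$ and $Dz$ have degree at most one, $\delta s=0$ and $\partial_1k=0$. Also $\partial_1x=-1$. By (A) for $w,x,z$ and by (B), $k$ is constant.

The function $X=z_0+\frac12k(1-k)e^2$ satisfies
$$g=DX=b-k(x+b)+\big(a+(1-k)e\big)z_0\in F .$$
On an orbit $X$ is constant and $e$ is a nonconstant linear function of $\tau$. The function $g$ is then a polynomial in $e$, whose linear coefficient $(1-k)X-k$ is nonzero. By (10), $h/g$ is a polynomial of degree at least two. This is impossible, since $h=e+2a$.

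*Case 2: $s=x$.* From (4) we have $\delta\bar z=x\bar z$, and $\delta\bar y=0$ if $\deg y\ge1$.

*2a. $\deg y=2$.* Here $\delta x=-\bar y-\epsilon\bar z$, where $\epsilon=1$ if $\deg z=2$ and $\epsilon=0$ otherwise. On an orbit $\bar z$ varies, while $\bar y\neq0$ and $\frac12x^2+\epsilon\bar z+\bar y\log\bar z$ are constant. So $x$ and $\bar z$ are algebraically independent on the orbit. This contradicts (A) for $x,y,z$.

In the next two cases $\deg y\le1$ and $\deg z\le1$. Then $\xi^{(0)}=(x,0,0)$ is constant, and (C) applies with $\lambda=x$.

*2b. $\deg y\le 1$ and $z\in F$.* Take $\rho=z$, so that $h=a-b/z$. On an orbit $z$ is a multiple of $E$, and (C) forces $a=b=0$.

*2c. $\deg y\le1$ and $\deg z=1$.* Write $y=mx+e$ and $z=z_1x+z_0$ over $F$. Then $\partial_1m=0$ and $\partial_1z_1=z_1$, so $m$ is constant by (A) and (B). We compute
$$De=(1+am+m^2)x+(a+m)e+mz .$$
By (A) for $x,e,z$, the function $e$ is algebraic in $z_1$, and
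$$\frac{de}{dz_1}=m+\frac{1+am+m^2}{z_1}.$$
Hence $1+am+m^2=0$, $m\neq0$ and $e=mz_1+\mathrm{const}$. It follows that $Dz_1=z+\ell$, where $\ell=(a+m)e/m$ is affine in $z_1$. With $\rho=z_1$ we obtain
$$h=a-c-\frac{z_0+\ell}{z_1},\qquad\partial_1z_0=z_1^2+(m-c)z_1-\ell .$$
On an orbit $z_1$ is a multiple of $E$. Up to lower powers of $E$, with coefficients in $\mathbb C[\tau]$, we have $z_0=z_1^2/2$ and $h=-z_1/2$. This contradicts (C).

In the last two cases $\bar z=z_2x^2\ne0$ and $\deg y\le1$, so $\delta x=-\bar z$. We use
$$A=z+\tfrac12x^2-cx,\qquad DA=b-(x-c)y .$$

*2d. $\deg z=2$ and $y\in F$.* Here $\partial_1y=1$ and $\partial_1z_2=z_2(1+2z_2)$. By (A), $z_2$ is algebraic in $y$, so $z_2=-1/2$.

Then $A=A_1x+A_0$ over $F$, and $\partial_1A_1=-A_1/2$ because $DA$ has degree one. By (A) for $x,y,A$, the coefficient $A_1$ is algebraic in $y$, so $A_1=0$.

Take $X=A+y^2/2$ and $\rho=e^y$. Then $g=b+cy+ay^2$ and $h=a-c-ay$. On an orbit $dy/d\tau=x=ke^{y/2}$ with $k\neq0$. So (10) makes $e^{y/2}$ a rational function of $y$, which is false.

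*2e. $\deg z=2$ and $\deg y=1$.* Put $m=\bar y/x$, so that $\partial_1m=mz_2\ne0$. The element $k=(\frac12x^2+\bar z)/\bar y^2$ of $F$ is killed by $\partial_1$, and it is constant by (A) and (B). Hence $S=A-ky^2=S_1x+S_0$ has degree at most one. By (A), $S_1$ is algebraic in $m$.

On an orbit $\bar y$ is constant and $d\tau=2\,dx/(x^2-2k\bar y^2)$. From $DS=b-(x-c)y-2ky(x+ay)$ we get
$$d(S_1x)=-2\bar y\,\frac{(1+2k)x+2ka\bar y}{x^2-2k\bar y^2}\,dx .$$
The function $S_1x$ is algebraic in $x$, so this form has no residues. The residue at infinity gives $k=-1/2$, and the remaining ones give $a=0$.

Now $\beta=S_1x/\bar y$ is constant by (B). So $S-\beta y\in F$, and by (A) it is algebraic in $m$. From $D(S-\beta y)=b+cy-\beta x$ we get on an orbit
$$d(S-\beta y)=2\,\frac{c\bar y-\beta x}{x^2+\bar y^2}\,dx .$$
Again the residues vanish, so $c=0$. But $a=c=0$ was excluded.

All cases are exhausted, and Theorem 2 is proved. ∎

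## 4 Conclusion

For the Lorenz system, the expectation of [6] that $\nu_5$ points to the integrable cases is correct once all polynomial projections are admitted. Apart from the volume-preserving case, $\nu_5=0$ is attainable exactly on the six families with an invariant algebraic surface. For the Rössler system, no polynomial projection adds to the two cases found in [6]. Theorem 3 excludes further cases among algebraic projections with $L\ne0$ and $w_1=0$. We have not decided the non-polynomial projections with $w_1\ne0$ or with $L=0$.

For general polynomial systems, $\nu_5=0$ does not imply regular motion. A forced oscillator shows this. Consider
$$\dot x=xz-ky,\qquad\dot y=yz+kx,\qquad\dot z=-(x^2+y^2-1)(x^2+y^2-2)+\varepsilon x .$$
With $x+iy=e^{Y+ikX}$, its $(x,y)$-projection becomes
$$Y''=-(e^{2Y}-1)(e^{2Y}-2)+\varepsilon e^Y\cos kX,$$
so $\nu_5=0$ by (5). For $\varepsilon=0$ the saddle $Y=0$ has an even homoclinic solution $Y_0>0$. The Melnikov function is
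$$M(\varphi)=k\sin\varphi\int_{-\infty}^{\infty}\big(e^{Y_0(t)}-1\big)\cos kt\,dt ,$$
and its zeros are simple for small $k>0$. For such $k$ and all sufficiently small $\varepsilon\ne0$, the system has a transverse homoclinic orbit and hence a horseshoe [15].

## References

1. R. Liouville, Sur les invariants de certaines équations différentielles et sur leurs applications, *J. École Polytechnique* 59 (1889), 7–76.
2. A. Tresse, *Détermination des invariants ponctuels de l'équation différentielle ordinaire du second ordre*, Leipzig, 1896.
3. E. Cartan, Sur les variétés à connexion projective, *Bull. Soc. Math. France* 52 (1924), 205–241.
4. M. V. Babich, L. A. Bordag, Projective differential geometrical structure of the Painlevé equations, *J. Differential Equations* 157 (1999), 452–485.
5. V. S. Dryuma, Projective duality in the theory of second-order differential equations (in Russian), *Mat. Issled.* 112 (1990), 93–103.
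6. L. A. Bordag, V. S. Dryuma, Investigation of dynamical systems using tools of the theory of invariants and projective geometry, *Z. Angew. Math. Phys.* 48 (1997); solv-int/9705006.
7. S. Labrunie, R. Conte, A geometrical method towards first integrals for dynamical systems, *J. Math. Phys.* 37 (1996); solv-int/9608007.
8. H. Segur, Solitons and the inverse scattering transform, in *Topics in Ocean Physics*, North-Holland, 1982, 235–277.
9. M. Tabor, J. Weiss, Analytic structure of the Lorenz system, *Phys. Rev. A* 24 (1981), 2157–2167. The compatibility conditions are also displayed in *Another integrable case in the Lorenz model*, nlin/0402033.
10. M. Kuś, Integrals of motion for the Lorenz system, *J. Phys. A* 16 (1983), L689–L691.
11. J. Llibre, X. Zhang, Invariant algebraic surfaces of the Lorenz system, *J. Math. Phys.* 43 (2002), 1622–1645.
12. P. Swinnerton-Dyer, The invariant algebraic surfaces of the Lorenz system, *Math. Proc. Cambridge Philos. Soc.* 132 (2002), 385–393.
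13. J. Llibre, X. Zhang, Darboux integrability for the Rössler system, *Int. J. Bifurcation and Chaos* 12 (2002), 421–428.
14. M. McQuillan, D. Panazzolo, Almost étale resolution of foliations, *J. Differential Geom.* 95 (2013), 279–319.
15. J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1983, §§4.5 and 5.3.
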